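\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\IS}{\mathbb S}
\newcommand{\IH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Lipschitz continuity of harmonic mappings]{On Lipschitz continuity of harmonic mappings between hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz continuity, harmonic mapping, hyperbolic space, Dirichlet problem at infinity, Green potential.}

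\begin{abstract}
Let $m\ge4$ and $n\ge2$. We prove that every non-constant $L$-Lipschitz mapping $\phi\colon\IS^{m-1}\to\IS^{n-1}$ extends to a harmonic mapping of the hyperbolic space $\IH^m$ into $\IH^n$ which is $NL$-Lipschitz on the closed unit ball in the Euclidean metrics, where $N=N(m,n)$. No non-degeneracy of $\phi$ is assumed, and $\phi$ may be constant on open sets. More generally, the extension can be chosen to have the same modulus of continuity as $\phi$, up to the factor $N$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $m\ge2$, we denote the open unit ball of $\IR^m$ by $\IB^m$ and its boundary by $\IS^{m-1}$. With the metric $2|dx|/(1-|x|^2)$, this ball is the hyperbolic space $\IH^m$. Its Laplace--Beltrami operator is denoted by $\Delta_h$. Lipschitz conditions always refer to the Euclidean metrics.

The Euclidean Poisson integral of a Lipschitz mapping of the sphere need not be Lipschitz. In \cite{AKM}, Arsenovi\'c, Koji\'c and Mateljevi\'c proved that it is Lipschitz if it is quasiregular. In \cite{CHRW}, Chen, Huang, Rasila and Wang found that for $\Delta_h$ no such hypothesis is needed when $m\ge3$: the solution of $\Delta_hu=0$ with $L$-Lipschitz boundary values is $C(m)L$-Lipschitz. These solutions are the harmonic mappings of $\IH^m$ into a Euclidean space.

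If the target is also hyperbolic and the boundary values lie on its sphere at infinity, the equation is nonlinear and degenerates at the boundaries of both spaces. In \cite{LT1,LT2,LT3}, Li and Tam proved that a $C^1$ mapping $\phi\colon\IS^{m-1}\to\IS^{n-1}$ with nowhere vanishing differential has a unique harmonic extension of class $C^1$ on the closed ball. See \cite{AM,Do} for other spaces. Markovic \cite{M1,M2} and Lemm and Markovic \cite{LM} constructed harmonic extensions of quasisymmetric and quasiconformal mappings. Benoist and Hulin \cite{BH} treated coarse embeddings, and To\v si\'c \cite{To} non-collapsing mappings. Each of these results requires some form of non-degeneracy. For general data, Duc and Truong \cite{DT} obtained solutions whose boundary values lie near the prescribed ones, but inside $\IH^n$. Furthermore, even the identity has harmonic extensions that are not Lipschitz \cite{Ec,LT2}. Hence the nonlinear counterpart of the question in \cite{CHRW} is whether Lipschitz data have \emph{some} Lipschitz harmonic extension.

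\subsection{Main results}

\begin{defn}
A \emph{harmonic extension} of $\phi\colon\IS^{m-1}\to\IS^{n-1}$ is a continuous mapping $u\colon\overline{\IB^m}\to\overline{\IB^n}$ which equals $\phi$ on $\IS^{m-1}$ and restricts to a smooth mapping $\IH^m\to\IH^n$ with vanishing tension field $\tau(u)$.
\end{defn}

We answer the question for $m\ge4$, with no condition on the degeneracy of $\phi$.

\begin{thm}\label{thm1}
Let $m\ge4$ and $n\ge2$. There is a constant $N=N(m,n)$ such that every non-constant $L$-Lipschitz mapping $\phi\colon\IS^{m-1}\to\IS^{n-1}$ has a harmonic extension $u$ with
$$|u(x)-u(y)|\le NL|x-y|\quad\text{for all }x,y\in\overline{\IB^m}.$$
\end{thm}

\begin{rem}
Constant mappings must be excluded (Example \ref{ex1}). For some smooth $\phi$, every harmonic extension has unbounded energy density in the hyperbolic metrics (Example \ref{ex2}). So the theorem cannot be reached through a hyperbolic gradient bound, such as those in \cite{BH,LM,M1,M2,To}.
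\end{rem}

\begin{rem}
Our proof does not cover $m=2$ or $m=3$, and we do not know whether Theorem \ref{thm1} holds there. We use $m\ge4$ because the potential of a segment then blows up like a power of the distance.
\end{rem}

\subsection{$\omega$-Lipschitz continuity}

By a \emph{majorant} we mean a continuous increasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$ and $\omega(t)/t$ does not increase. Theorem \ref{thm1} is the case $\omega(t)=Lt$ of the next result. In contrast with \cite[Theorem 1.3]{CHRW}, the majorant need not be fast.

\begin{thm}\label{thm2}
Let $m\ge4$, $n\ge2$, and let $\omega$ be a majorant. Suppose that $\phi\colon\IS^{m-1}\to\IS^{n-1}$ is non-constant and $|\phi(\zeta)-\phi(\eta)|\le\omega(|\zeta-\eta|)$ for all $\zeta,\eta$. Then $\phi$ has a harmonic extension $u$ such that
$$\|Du(x)\|\le N\frac{\omega(1-|x|)}{1-|x|}\quad\text{and}\quad|u(x)-u(y)|\le N\omega(|x-y|)$$
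for $x,y\in\IB^m$, where $N=N(m,n)$.
\end{thm}

We construct a model mapping that satisfies these estimates and stays at bounded distance from a harmonic mapping. The model is held in place by singularities along curves, similar to those studied by Weinstein \cite{We}. Runge's method of moving poles then pushes the singularities to the boundary. This produces enormous oscillations, which we place on geodesics of tiny Euclidean diameter. The main difficulty is that the cost of moving a pole along a thin tube is doubly exponential. Lemma \ref{split} overcomes it. The duality argument in Lemma \ref{runge} follows R\"uland and Salo \cite{RS}. The study of a point of maximal distance in Lemma \ref{dist} is an idea of \cite{BH,M2}.

Section \ref{s2} collects notation and elementary estimates. Section \ref{s3} contains two lemmas on Green potentials, which are used in Section \ref{s4} to move a singularity. The model is built in Section \ref{s5}, the theorems are proved in Section \ref{s6}, and the examples are given in Section \ref{s7}.

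\section{Preliminaries}\label{s2}

From now on $m\ge4$, and $\phi$ and $\omega$ are as in Theorem \ref{thm2}. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $m$ and $n$. We call such constants \emph{universal}.

\subsection{Harmonic mappings}

Put $\delta(x)=1-|x|$ and $x'=x/|x|$. The hyperbolic distance is $d_h$. Balls, gradients, and the norms $|dU|$ and $|\tau(U)|$ are hyperbolic unless stated otherwise. The Euclidean norm $\|DU(x)\|$ is comparable to $\delta(U(x))|dU(x)|/\delta(x)$.

\begin{Thm}[{see \cite{Ch,SU} and \cite[Section 3]{BH}}]\label{A}
Every smooth mapping of the boundary of a ball in $\IH^m$ into $\IH^n$ extends to a harmonic mapping which is smooth on the closed ball. A convex function of a harmonic mapping is subharmonic. If a harmonic mapping $u$ takes $B(x,r)$, $r\le1$, into a ball of radius $R$, then $|du(x)|\le CR/r$. A locally uniformly bounded sequence of harmonic mappings has a subsequence converging locally uniformly to a harmonic mapping.
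\end{Thm}

\begin{Thm}[\cite{JK,SY}]\label{B}
Let $u$ be harmonic, let $U$ be smooth, and put $d=d_h(u,U)$. Then, in the sense of distributions,
$$\Delta_hd\ge-|\tau(U)|+\tanh(d/2)\,|dU^\perp|^2,$$
where $dU^\perp$ is the component of $dU$ orthogonal to the geodesic from $U$ to $u$.
\end{Thm}

\subsection{Green potentials}

Let $G$ be the Green function of $\IH^m$. For a finite signed measure $\mu$ of total variation $\|\mu\|$, put $G[\mu]=\int G(\cdot,y)\,d\mu(y)$, so that $\Delta_hG[\mu]=-\mu$.

Let $\Gamma$ be a connected finite union of geodesic segments, $\cL_\Gamma$ its length measure, and $\varrho=d_h(\cdot,\Gamma)$. Suppose that $\mu$ is supported on $\Gamma$ and $\mu\ge a\cL_\Gamma$, where $a>0$. Since $G\asymp d_h^{2-m}$ near the diagonal, we have for $0<\varrho\le\min\{1,\diam\Gamma\}$
\begin{equation}\label{pot}
G[\mu]\ge ca\varrho^{3-m}\ge ca/\varrho,\qquad|\nabla G[\mu]|\le CG[\mu]/\varrho\le Ca^{-1}G[\mu]^2.
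\end{equation}
For a single segment $I$ and $\varrho\le1$, we also have $G[\cL_I]\le C\varrho^{3-m}$.

We measure errors by the norm
$$\|e\|_*=\sup_x\int_{B(x,1)}d_h(x,y)^{2-m}|e(y)|\,dy,$$
where $dy$ is the hyperbolic volume. The indicator of the $r$-neighborhood of a segment has norm at most $Cr^2$. Summing over dyadic $r$, we get, for a segment,
\begin{equation}\label{kato}
\|\varrho^{-3/2}1_{\{\varrho\le1\}}\|_*\le C.
\end{equation}

\subsection{Horospherical coordinates}

Given $\xi\in\IS^{n-1}$, map $\IB^n$ onto the upper half-space by a M\"obius transformation with $\xi\mapsto\infty$ and $0\mapsto e_n$. If $y$ goes to $(f,e^s)$, we call $(f,s)$ the \emph{$\xi$-coordinates} of $y$. The metric is $e^{-2s}df^2+ds^2$, and
\begin{equation}\label{euc}
\delta(y)\le|y-\xi|=2\big(|f|^2+(1+e^s)^2\big)^{-1/2},\qquad|s|\le d_h(0,y).
\end{equation}
Let $\tilde\xi\in\IS^{n-1}$ and $|\xi-\tilde\xi|=\eps>0$. On the geodesic joining $\xi$ to $\tilde\xi$, the coordinate $f$ is constant and $|f|\le2/\eps$. On this geodesic the second $\tilde\xi$-coordinate equals $2\log(2/\eps)-s$.

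In an orthonormal frame, the tension field of $U=(f,s)$ is
\begin{equation}\label{ten}
\tau(U)=\big(e^{-s}(\Delta_hf-2\langle\nabla s,\nabla f\rangle),\ \Delta_hs+e^{-2s}|\nabla f|^2\big).
\end{equation}
For $\psi\ge0$, we say that $U^\psi=(f,s+\psi)$ is obtained by \emph{moving $U$ toward $\xi$ by $\psi$}. For $\lambda\ge1$ and a segment $I$ of length at least $1/\lambda$, put
$$\psi_{I,\lambda}=\lambda^{-8m}\chi\,G[\cL_I].$$
Here $0\le\chi\le1$ is smooth, equals $1$ within distance $1/(2\lambda)$ of $I$, vanishes at distance $1/\lambda$ and beyond, and satisfies $|\nabla^j\chi|\le C\lambda^j$ for $j=1,2$.

\begin{lem}\label{flow}
Let $\psi=\sum_i\psi_{I_i,\lambda_i}$ be a finite sum, $\varrho_i=d_h(\cdot,I_i)$, and $r>0$. Let $U=(f,s)$ be smooth near a point $x\notin\bigcup I_i$. Suppose that $\varrho_i(x)\le1/\lambda_i$ for exactly $\nu\ge1$ indices, and that for each of them
\begin{equation}\label{hyp}
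|dU|\le\lambda_i,\qquad|U-\xi|\le r\lambda_i^{-9m},\qquad s\ge\log(1/r)-\lambda_i
\end{equation}
at $x$. Then, at $x$ and with the sum taken over these indices,
$$|\tau(U^\psi)|\le|\tau(U)|+C\sum\lambda_i^{-2}\varrho_i^{-3/2},\qquad\delta(U^\psi)|dU^\psi|\le C\nu r.$$
\end{lem}

\begin{proof}
Write $\psi_i=\psi_{I_i,\lambda_i}$. By \eqref{pot}, off $I_i$ we have
\begin{gather*}
\min\{1,\psi_i\}\le\psi_i^{1/(2m)}\le C\lambda_i^{-4}\varrho_i^{-1/2},\qquad|\Delta_h\psi_i|\le C\lambda_i^{-7m},\\
|\nabla\psi_i|\le C\psi_i/\varrho_i+C\lambda_i^{-7m},\qquad|\nabla\psi_i|\le C\lambda_i^{8m}(1+\psi_i)^2.
\end{gather*}
By \eqref{ten},
$$|\tau(U^\psi)|\le|\tau(U)|+\sum\big(|\Delta_h\psi_i|+2e^{-\psi_i}|\nabla\psi_i||dU|+2\min\{1,\psi_i\}|dU|^2\big),$$
and the first estimate follows. Next, $|dU^\psi|\le C\sum\lambda_i^{8m}(1+\psi_i)^2$. For each $i$, \eqref{euc} and \eqref{hyp} give $\delta(U^\psi)\le\min\{r\lambda_i^{-9m},2re^{\lambda_i-\psi_i}\}$. We use the first bound if $\psi_i\le2\lambda_i$ and the second one otherwise.
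\end{proof}

\begin{lem}\label{geo}
Let $\gamma$ be a unit speed geodesic whose endpoints are at Euclidean distance $\eps$, and let $\gamma(0)$ be its point nearest to $0$. Let $U=\gamma(S+\psi_+-\psi_-)$ with $\psi_\pm\ge0$, and let $\lambda\ge1$. Suppose that $|S|$, $|\nabla S|$ and $\min\{\psi_+,\psi_-\}$ are at most $\lambda$, and that $|\nabla\psi_\pm|\le\lambda(1+\psi_\pm)^2$. Then $\delta(U)|dU|\le C\eps\lambda^3$.
\end{lem}

\begin{proof}
With $t=S+\psi_+-\psi_-$, we have $\delta(U)\le C\eps e^{-|t|}$ and $\psi_\pm\le|t|+2\lambda$.
\end{proof}

\subsection{General position}

Let $B_1,B_2,\dots$ be balls in $\IR^m$, or balls of radius at most $1$ in $\IH^m$, with radii $r_i$. Given $M\ge1$, call $B_i$ and $B_j$ \emph{neighbors} if $1/M\le r_i/r_j\le M$ and their distance is at most $M\min\{r_i,r_j\}$.

\begin{lem}\label{gen}
Suppose that each ball has at most $M'$ neighbors. Then there is $\beta=\beta(m,M,M')>0$ such that points $p_i\in B_i$ can be chosen one after another with the following property. For distinct indices whose balls are pairwise neighbors, the segment $[p_i,p_j]$ is at distance at least $\beta r_i$ from $p_k$ and from $[p_k,p_l]$, and it makes an angle at least $\beta$ with $[p_i,p_k]$.
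\end{lem}

\begin{proof}
Consider the totally geodesic subspaces spanned by at most three earlier points whose balls are neighbors of $B_i$. Their number is bounded and their dimension is less than $m$. So for a small $\beta'=\beta'(m,M')$ we can choose $p_i$ at distance at least $\beta'r_i$ from all of them. Any two, three or four of the points in question then span a uniformly non-degenerate simplex.
\end{proof}

We apply this lemma to graphs whose vertices are assigned to balls. We always take $M$ so large that it covers every pair of edges that can come close to each other.

\section{Approximation of Green potentials}\label{s3}

In this section and the next, we use Klein coordinates centered at a given point of $\IH^m$, so that geodesics are straight lines. All sets lie well inside a fixed compact ball, and \emph{the constants may depend on this ball}. Distances are Euclidean, and $K^r$ is the closed $r$-neighborhood of $K$. A point of $K$ is \emph{lowest} if it minimizes the last coordinate on $K$. Put $b=3m$. The quasihyperbolic length of a curve in a domain $\Omega$ is $\int|dx|/\dist(x,\partial\Omega)$.

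The first lemma replaces a charge by two charges that generate nearly the same field at a distance. The new potential is very large near one of them and very negative near the other. Both supports have small quasihyperbolic diameter.

\begin{lem}\label{split}
For every $k\ge1$ there are $c_k,C_k>0$ with the following property. Let $K$ be a continuum with a lowest point $x$, and let $\mu$ be a signed measure on $K$. Let $\rho$ be small, $0<\sigma\le c_k\rho$, $\rho'=c_k\sigma$, and $A>C_k\|\mu\|\rho^{2-m}$. Then there are continua $K_\pm$ and smooth signed measures $\mu_\pm$ on $K_\pm$ such that $H=G[\mu_++\mu_-]$ satisfies:
\begin{enumerate}
\item $|H|+\sigma|\nabla H|+\sigma^2|\nabla^2H|\le C_kA$;
\item $K_\pm^{10b\rho'}\subset K^{b\rho}$, and $\pm H\ge cA$ on $K_\pm^{10b\rho'}$;
\item $|H-G[\mu]|\le C_kA\sigma^k\rho^{-m-k}$ outside $K^{b\rho}$;
\item any two points of $K_\pm$ are joined by a curve whose quasihyperbolic length in the interior of $K_\pm^{\rho'}$ is at most $C(\rho^{-m}+\log(1/\sigma))+C_k$, where $C$ does not depend on $k$;
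\item $x-ae_m$ and $x-ae_m+3\sigma e_1$ are lowest points of $K_+$ and $K_-$, respectively, where $a\in(0,2\rho)$ depends only on $\rho$ and $\rho'$.
\end{enumerate}
\end{lem}

\begin{proof}
\step{Step 1. A smooth neighborhood of $K$.}
Take the grid of cubes of side $\rho$ in which $x$ is the center of a cube. Let $E_0$ be the union of the cubes that meet $K$ and the cubes that touch these. Convolve $1_{E_0}$ with a fixed radial mollifier, scaled to radius $\rho/10$. Up to translation and scaling, only finitely many functions occur on a cube. By Sard's theorem they have a common regular value $c_0\in(0,2^{-m})$.

Let $E$ be the component containing $E_0$ of the set where the convolution is at least $c_0$. Then $\partial E$ is smooth, with uniform bounds at scale $\rho$, and $K^\rho\subset E\subset K^{(b-2)\rho}$. The point $y_0\in\partial E$ directly below $x$ is a lowest point of $E$, and $\partial E$ is flat within distance $\rho$ of $y_0$.

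\step{Step 2. Two interlaced sets.}
Let $Y\ni y_0$ be a maximal $10\sigma$-separated subset of $\partial E$. For a small $\theta=\theta(k)$, put
$$\Sigma_+=\partial E\cap\bigcup_{y\in Y}\overline{B(y,\sigma)},\qquad\Sigma_-=\partial E\setminus\bigcup_{y\in Y}B(y,(1+\theta)\sigma),$$
and let $\Sigma_0$ be the rest of $\partial E$. For each $y\in Y$, fix $y^*\in\partial E$ at distance $3\sigma$ from $y$.

Let $\varrho=\dist(\cdot,\partial E)$. In $\{z\in E:\varrho(z)\ge\sigma\}$, choose a maximal set of vertices with $|z-w|\ge\min\{\varrho(z),\varrho(w)\}/100$. Join two of them if $|z-w|\le\min\{\varrho(z),\varrho(w)\}/10$. This graph is connected. Following the inner normal, we can get from any vertex to the region $\varrho\ge c\rho$ along $C\log(1/\sigma)$ edges, and that region contains at most $C\rho^{-m}$ vertices. Hence any two vertices are joined by at most $C(\rho^{-m}+\log(1/\sigma))$ edges.

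Take two copies of the graph, and let $\mathbf n$ be the outer unit normal of $\partial E$. For each $y\in Y$, add to the first copy an edge from $y+\sigma\mathbf n(y)$ to $y-\sigma\mathbf n(y)$, and join the latter point to a nearest vertex. Do the same for the second copy, with $y^*$ in place of $y$. Apply Lemma \ref{gen} to the balls $B(z,\varrho(z)/1000)$ about the vertices of both copies. Then thicken each edge to a closed tube whose radius is a small fixed multiple of the radii of its two balls. None of this depends on $k$.

Let $F_+$ be the union of $\Sigma_+$ and the part in $E$ of the first family of tubes. Define $F_-$ likewise. Then $F_\pm$ are continua, $F_\pm\cap\partial E=\Sigma_\pm$, and $\dist(F_+,F_-)\ge c\theta\sigma$. Put $F=F_+\cup F_-$.

\step{Step 3. Choice of boundary values.}
For a bounded function $g$ on $F$, let $H_g$ be the solution of the Dirichlet problem for $\Delta_h$ in $\IH^m\setminus F$ with data $g$ on $F$ and $0$ at infinity. We set $H_g=g$ on $F$. Then $|H_g|\le\|g\|_\infty$.

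Let $W_y$, $y\in Y$, be the Voronoi cells of $Y$ in $\partial E$. Put $g_0=-A$ on $F_-$ and $g_0=A$ on $F_+\setminus\Sigma_+$. On $\Sigma_+\cap W_y$, let $g_0$ be the constant for which $\int_{W_y\cap F}g_0=0$, with respect to Euclidean area. This constant lies between $cA$ and $CA$.

For a large $M=M(k)$, group the cells $W_y$ into sets $Z$ of diameter at most $3M\sigma$ and area at least $c(M\sigma)^{m-1}$. By a polynomial on $Z$ we mean a polynomial of degree less than $k$ in the coordinates given by projection to a tangent plane. The set $\Sigma_+$ occupies a fixed proportion of the area of $Z$. So by the Remez inequality \cite{BG}, every polynomial $p$ satisfies
\begin{equation}\label{remez}
\sup_Z\big(|p|^2+(M\sigma)^2|\nabla p|^2\big)\le\frac{C_k}{|Z|}\int_{Z\cap\Sigma_+}p^2,
\end{equation}
where $C_k$ does not depend on $M$ or $\theta$.

For a bounded function $v$ on $\partial E$, let $\Pi v$ be the function which vanishes off $\Sigma_+$, is a polynomial on each $Z\cap\Sigma_+$, and satisfies $\int_Zp\,\Pi v=\int_Zpv$ for all polynomials $p$. By \eqref{remez}, and since $g_01_F$ has mean zero on each $W_y$,
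$$\|\Pi v\|_\infty\le C_k\|v\|_\infty,\quad\|\Pi(v1_{\Sigma_0})\|_\infty\le C_k\theta\|v\|_\infty,\quad\|\Pi(g_01_F)\|_\infty\le C_kA/M.$$
If $\theta$ is small, the contraction principle gives a solution of
$$q=\Pi\big(G[\mu]-g_01_F-H_{g_0+q}1_{\Sigma_0}\big).$$
On $\partial E$ we have $|G[\mu]|\le C\|\mu\|\rho^{2-m}$. Hence $\|q\|_\infty\le C_k(\|\mu\|\rho^{2-m}+A/M+\theta A)$. By the choice of $M$ and $\theta$, and by the hypothesis on $A$, this is as small a multiple of $A$ as we wish.

Thus $g=g_0+q$ satisfies $cA\le\pm g\le CA$ on $F_\pm$. By the equation for $q$, the function $H_g-G[\mu]$ is orthogonal to all polynomials on each $Z$.

\step{Step 4. Conclusion.}
Let $\dist(z,E)\ge\rho$. Within distance $\rho/2$ of $E$, the Green function of $\IH^m\setminus E$ with pole $z$ is at most $C\rho^{2-m}$. By the boundary Schauder estimates \cite{GT}, the $k$-th derivatives of the corresponding Poisson kernel are at most $C_k\rho^{1-m-k}$. Outside $E$, the function $H_g-G[\mu]$ is the Poisson integral of its values on $\partial E$. Subtract from the kernel its Taylor polynomial on each $Z$. Since $\partial E$ has area at most $C/\rho$, we obtain (3) for $H_g$.

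For $y\in F_\pm$ and $r\le\sigma$, the set $F_\pm\cap B(y,r)$ contains a smooth piece of hypersurface of size comparable to $r$. So the usual boundary H\"older estimate for harmonic measure applies. It shows that the harmonic measure of $F_\pm$ is close to $1$ on $F_\pm^{(10b+1)\rho'}$, provided that $c_k$ is small compared with $\theta$. Hence $\pm H_g\ge cA$ there.

Put $K_\pm=F_\pm^{\rho'}$. Let $\chi_\pm$ be cutoff functions at scale $\rho'$, supported in $K_\pm$ and equal to $1$ on $F_\pm^{\rho'/2}$. Define
$$H=(1-\chi_+-\chi_-)H_g+A(\chi_+-\chi_-),$$
and let $\mu_\pm$ be the restriction of $-\Delta_hH$ to $K_\pm$. Then (2), (3) and (5) hold, and (1) follows from interior estimates.

For (4), a point near a tube reaches the axis of that tube by a curve of quasihyperbolic length at most $C\log(1/\rho')$. A point near $\Sigma_\pm$ reaches an edge by a curve of Euclidean length at most $C\sigma$, which contributes at most $C_k$. An edge that crosses $\partial E$ also contributes at most $C_k$, and we need at most two of these. Every other edge contributes at most $C$. The count in Step 2 now gives (4).
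\end{proof}

We also need the three-ball inequality.

\begin{Thm}[see \cite{ARRV}]\label{Cc}
There are $C>0$ and $\vartheta\in(0,1)$, depending only on the fixed compact ball, such that every solution of $\Delta_hv=0$ in $B(x,8r)$ satisfies
$$\sup_{B(x,3r)}|v|\le C\Big(\sup_{B(x,r)}|v|\Big)^{\vartheta}\Big(\sup_{B(x,8r)}|v|\Big)^{1-\vartheta}.$$
\end{Thm}

\begin{lem}\label{runge}
Let $K$ be a continuum with a lowest point $x$, let $\mu$ be a signed measure on $K$, and let $\rho$ be small. Suppose that any two points of $K$ are joined by a curve of quasihyperbolic length at most $J$ in the interior of $K^\rho$. Let $Q$ be the cube of side $\rho/m$ centered at $x$. Let $x_+$ be the center of its bottom face, and put $x_-=x_++\frac{\rho}{4m}e_1$. For a suitable constant $C$, define $B$ by
$$\log B=e^{C(J+1)}\log\big((2+\|\mu\|)/\rho\big).$$
Then there are connected finite unions of segments $\Gamma_\pm\subset Q$, with $x_\pm\in\Gamma_\pm$, and measures $\nu_\pm$ on $\Gamma_\pm$, such that
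$$\dist(\Gamma_+,\Gamma_-)\ge cB^{-2},\quad\diam\Gamma_\pm\ge c\rho,\quad\nu_\pm\ge B^{-2m}\cL_{\Gamma_\pm},\quad\|\nu_\pm\|\le2B,$$
and $|G[\nu_+-\nu_-]-G[\mu]|\le\rho^2$ outside $K^{2\rho}$.
\end{lem}

\begin{proof}
Let $\pi$ be a signed measure supported outside $K^{2\rho}$ with $\|\pi\|\le1$, and put $v=G[\pi]$. On $K^\rho$, the function $v$ is harmonic and bounded by $M=C\rho^{2-m}$. Apply Theorem \ref{Cc} along a chain of at most $C(J+1)$ balls starting in $Q$. This gives
$$\sup_K|v|\le CM^{1-\alpha}\big(\sup_Q|v|\big)^\alpha,\qquad\alpha=e^{-C(J+1)}.$$
By Young's inequality and homogeneity, every such $\pi$ satisfies
$$\Big|\int G[\mu]\,d\pi\Big|=\Big|\int G[\pi]\,d\mu\Big|\le\tfrac12\rho^2\|\pi\|+B\sup_Q|G[\pi]|.$$
By the Hahn--Banach theorem, there is a signed measure $\nu$ on $Q$ with $\|\nu\|\le B$ and $|\int G[\mu-\nu]\,d\pi|\le\frac12\rho^2\|\pi\|$. Taking point masses for $\pi$, we get $|G[\mu-\nu]|\le\rho^2/2$ outside $K^{2\rho}$.

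We may assume that $B\ge\rho^{-2m}$. Put $\kappa=B^{-2}$. Take the edges in $Q$ of a cubical lattice of mesh $\kappa$, and those of its translate by $(\kappa/2,\dots,\kappa/2)$. Trim both near $\partial Q$, and connect them to $x_+$ and $x_-$ by short disjoint segments. We obtain sets $\Gamma_\pm$ which are $C\kappa$-dense in $Q$, are at distance at least $c\kappa$ from each other, and have length at most $C\kappa^{1-m}$.

Move the positive part of $\nu$ to nearest points of $\Gamma_+$ and its negative part to nearest points of $\Gamma_-$. Then add $\kappa^m\cL_{\Gamma_\pm}$ to the two resulting measures. Outside $K^{2\rho}$, the potential changes by at most $C\kappa B\rho^{1-m}\le\rho^2/2$.
\end{proof}

\section{Moving a singular set}\label{s4}

\begin{defn}
A connected finite union of segments $\Gamma$ is a \emph{wire of $U$ with value $\xi$} if, near $\Gamma$ and in $\xi$-coordinates,
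$$U=(f,\,G[\mu]+S).$$
Here $f$ and $S$ are smooth across $\Gamma$, and $\mu$ is a finite measure on $\Gamma$ with $\mu\ge a\cL_\Gamma$ for some $a>0$.
\end{defn}

The next lemma replaces a wire by eight short wires near one of its points. The constants in this section may also depend on $U$, $\Gamma$ and the points $q_\alpha$, but not on $\rho$. The symbol $o(1)$ refers to $\rho\to0$.

\begin{lem}\label{clear}
Let $\Gamma$ be a wire of $U$ with value $\xi=\phi(\zeta)$, and let the origin of the Klein coordinates be a lowest point of $\Gamma$. Let $q_1,\dots,q_8$ be points which make angles at most $\pi/8$ with $-e_m$, and suppose that $e_1,q_\alpha,q_{\alpha'}$ are linearly independent for $\alpha\ne\alpha'$. Then for every small $\rho$ there are points $\zeta_\alpha\in\IS^{m-1}$, segments $R_\alpha=[x_\alpha,q_\alpha]$, and a mapping $\tilde U$ with the following properties.
\begin{enumerate}
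\item $\zeta_1=\zeta$, and the values $\xi_\alpha=\phi(\zeta_\alpha)$ are distinct. Each $\zeta_\alpha$ is joined to $\zeta$ by an arc on which $|\phi-\xi|\le e^{-c/\rho}$.
\item The points $x_\alpha$ lie on a line parallel to $e_1$, below the origin, and $|x_\alpha|\le b\rho$.
\item $\tilde U=U$ outside $\Gamma^{10b\rho}$. In this set, $\tilde U$ is smooth except on eight disjoint wires $\Gamma_\alpha$ with values $\xi_\alpha$. The wire $\Gamma_\alpha$ lies within $7b\rho$ of the origin and contains the initial part of $R_\alpha$ of length $6b\rho$.
\item On $\Gamma^{10b\rho}\setminus\bigcup\Gamma_\alpha$ we have $|\tilde U-\xi|+\delta(\tilde U)|d\tilde U|=o(1)$ uniformly. The restriction of $\tau(\tilde U)$ to this set has norm $\|\cdot\|_*=o(1)$.
\item Outside $\Gamma^{3b\rho}$, the mapping $\tilde U$ is obtained by moving $U$ toward each $\xi_\alpha$ by one function $\psi_{I,\lambda}$ with $I\subset R_\alpha\cap\Gamma_\alpha$. For this function $\lambda\ge\rho^{-2}$, and \eqref{hyp} holds with $r=\rho$.
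\end{enumerate}
\end{lem}

\begin{proof}
\step{Step 1. The basic operation.}
Let $K$ be a continuum, $\mu$ a signed measure on $K$, and $\xi_*=\phi(\zeta_*)$. Call $(K,\mu,\xi_*)$ a \emph{branch of scale $t$ and depth $D$} if, on $K^{10bt}$ and in $\xi_*$-coordinates, the current mapping is $(f,s)$ with
$$s=G[\mu]+S\ge D,\qquad\|f\|_{C^2}\le e^{D/2},\qquad|\Delta_hS|\le C.$$

Put $\eps=e^{-D/2}$. Follow an arc from $\zeta_*$ to a point where $\phi$ has a different value, and stop at the first point $\tilde\zeta$ with $|\phi(\tilde\zeta)-\xi_*|=\eps$. Such a point exists when $D$ is large, because $\phi$ is non-constant. Let $\gamma=\{f=f_1\}$ be the geodesic from $\tilde\xi=\phi(\tilde\zeta)$ to $\xi_*$. Then $|f_1|\le2e^{D/2}$.

Suppose that $H$ is the potential of a measure in $K^{bt}$ and that $|H-G[\mu]|\le t^2$ outside $K^{bt}$. Let $\chi$ be a cutoff function at scale $t$, equal to $1$ on $K^{2bt}$ and supported in $K^{3bt}$. We replace the mapping by
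\begin{equation}\label{move}
\big((1-\chi)f+\chi f_1,\ s+\chi(H-G[\mu])\big).
\end{equation}
On $K^{2bt}$ the new mapping lies on $\gamma$, and its second coordinate is $H+S$. On the rest of $K^{10bt}$ its second coordinate is at least $D-1$. There, interior estimates give $|\Delta_h(\chi(H-G[\mu]))|\le C$.

Suppose that $H$ comes from Lemma \ref{split} with $\rho=t$, and that $A$ is much larger than $\sup|S|$. Then $(K_+,\mu_+,\xi_*)$ and $(K_-,-\mu_-,\tilde\xi)$ are branches of scale $\rho'$ and depth $cA$ for the new mapping, provided that $A$ is also much larger than $D$. For the second branch, use the relation between $\xi_*$- and $\tilde\xi$-coordinates on $\gamma$. If $H=G[\nu_+-\nu_-]$ comes from Lemma \ref{runge}, then $\Gamma_+$ and $\Gamma_-$ are wires with values $\xi_*$ and $\tilde\xi$.

\step{Step 2. Three generations.}
By \eqref{pot}, $\Gamma$ is a branch of scale $\rho_0=\rho$ and depth $D_0=c/\rho$. Apply \eqref{move}, using Lemma \ref{split} with
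$$\sigma=\rho_0^2,\qquad A=A_0=\rho_0^{-6m},\qquad k=7m+3.$$
The error in Lemma \ref{split}(3) is $C_k\rho_0^3\le\rho_0^2$. We obtain two branches of scale $\rho_1=c_k\rho_0^2$ and depth $D_1=cA_0\ge c\rho_1^{-3m}$.

To each of them apply \eqref{move} again, using Lemma \ref{split} with
$$\sigma=\exp(-\rho_1^{-m}),\qquad A=A_1=\sigma^{-p},\qquad k=p+1,$$
where the integer $p$ is fixed below. The error is $C_k\sigma\rho_1^{-m-k}\le\rho_1^2$. We obtain four branches of scale $\rho_2=c_k\sigma$ and depth $D_2=c\sigma^{-p}$.

For small $\rho$, Lemma \ref{split}(4) shows that these four branches satisfy the hypothesis of Lemma \ref{runge} with $J=3C\log(1/\sigma)$, where $C$ does not depend on $p$. Hence the number $B$ of that lemma, which we may take common to all four, satisfies $\log B\le\sigma^{-p_0}$ with an integer $p_0$ independent of $p$. Fix $p=p_0+1$ and put $A_2=B$. Apply \eqref{move} to the four branches, using Lemma \ref{runge}.

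We now have eight wires, with values $\xi_\alpha$ and distinguished points $x_\alpha$. These are the points $x_\pm$ of Lemma \ref{runge}. By our choices,
\begin{equation}\label{key}
\log A_g=o(D_g)\qquad(g=0,1,2).
\end{equation}
Thus $\eps_g=e^{-D_g/2}$ satisfies $\eps_gA_g^C\to0$ for every fixed $C$. Since $\eps_{g+1}=o(\eps_g)$, assertion (1) holds. By Lemma \ref{split}(5), all branches of one generation have their lowest points on a common line parallel to $e_1$. The same is true of the points $x_\alpha$, which gives (2).

\step{Step 3. Estimates.}
Consider a branch $(K,\mu,\xi_*)$ of generation $g$ just after the operation \eqref{move}, and call the resulting mapping $V$. The quantities $\rho_g^{-1}$, $D_g$, $\|\mu\|$ and $\|S\|_{C^1}$ are at most $A_g^C$, and so is $\rho_{g+1}^{-1}$ if $g<2$. On $K^{10b\rho_g}$ we therefore have
\begin{equation}\label{size}
|V-\xi_*|\le C\eps_g,\qquad d_h(0,V)+|dV|\le A_g^C.
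\end{equation}
When $g=2$, the second estimate is claimed only outside $K^{2b\rho_2}$. Wherever both estimates hold, \eqref{key} gives $\delta(V)|dV|=o(1)$.

By \eqref{ten}, the terms of $\tau(V)$ that involve $f$ are at most $\eps_gA_g^C=o(1)$. So $|\tau(V)|\le C$ off the new branches or wires. The sources on the new branches are removed in the next generation. After all three generations, the tension is thus at most $C$ on $\Gamma^{10b\rho}$, off the eight wires. Its norm on that set is $O(\rho^2)$.

\step{Step 4. Extending the new wires.}
Parametrize $R_\alpha$ by the distance $d$ from $x_\alpha$. It makes an angle at most $\pi/4$ with $-e_m$. By (2) and the linear independence,
\begin{equation}\label{sep}
|R_\alpha(d)-R_{\alpha'}(d')|\ge c(d+d'+\rho_2)\qquad(\alpha\ne\alpha').
\end{equation}
Put $d_3=0$ and $d_g=6b\rho_g$. Let $I_g$ be the part $d_{g+1}\le d\le d_g$ of $R_\alpha$, and put $\lambda_g=A_g^{C'}$ with a large constant $C'$. Move the mapping toward $\xi_\alpha$ by $\sum_{g=0}^2\psi_{I_g,\lambda_g}$, for each $\alpha$. The result is $\tilde U$. By \eqref{sep}, the supports for different $\alpha$ are disjoint.

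The operations of generation $g$ reach at most $3b\rho_g$ below the lowest level of the branches of that generation. For $d\ge d_g$, the point $R_\alpha(d)$ lies more than $4b\rho_g$ below that level. Hence the support of $\psi_{I_g,\lambda_g}$ is not affected by later generations. It also lies in $K^{10b\rho_g}$, where $K$ is the ancestor of generation $g$ of the wire in question.

Now $|\xi_\alpha-\xi_*|\le3\eps_g$. So \eqref{key} and \eqref{size} give \eqref{hyp} on this support, with $r=\rho$, except on the sets $K^{2b\rho_2}$ of the last generation. Outside these sets, Lemma \ref{flow} and \eqref{kato} give (4).

On each such set $K^{2b\rho_2}$, the mapping has the form $\gamma(S+\psi_+-\psi_-)$, after a constant of size $O(D_2)$ is added to $S$. Here $\psi_\pm$ is the sum of $G[\nu_\pm]$ and one function $\psi_{I_2,\lambda_2}$. The singular sets of $\psi_+$ and $\psi_-$ are at distance at least $cA_2^{-2}$ from each other, since the segments $R_\alpha$ leave the cube $Q$ downward from its bottom face. By \eqref{pot}, Lemma \ref{geo} applies with $\lambda=A_2^C$. It gives $\delta(\tilde U)|d\tilde U|\le\eps_2A_2^C=o(1)$. The tension there is at most $C$. This proves (4).

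Finally, $\psi_{I,\lambda}-\lambda^{-8m}G[\cL_I]$ is smooth. So the union $\Gamma_\alpha$ of the $\alpha$-th wire with $I_0\cup I_1\cup I_2$ is a wire of $\tilde U$. Assertions (3) and (5) follow, with $I=I_0$ in (5).
\end{proof}

\section{Construction of a model mapping}\label{s5}

Constants are again universal, and distances in $\IH^m$ are hyperbolic. We write $C(\Lambda)$ and $c(\Lambda)$ for constants that may also depend on a large parameter $\Lambda$.

\begin{defn}
A \emph{pin} of $U$ consists of a segment $[y_1,y_2]\subset\IH^m$ of length at most $C$, a point $o\in\IH^n$, and two geodesics $\gamma_1,\gamma_2$ whose four endpoints are seen from $o$ at mutual angles at least $c$. Let $\Omega$ and $\Omega'$ be the neighborhoods of $[y_1,y_2]$ of radii $c/\Lambda$ and $c/(2\Lambda)$. We require that
$$d_h(U,o)+|dU|\le C(\Lambda)\quad\text{on }\Omega.$$
We also require that there are open sets $P_1,P_2\subset\Omega'$ with
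$$U(P_i)\subset\gamma_i\cap B(o,C),\qquad\int_{P_i}|dU|^2\ge c\Lambda.$$
\end{defn}

\begin{lem}\label{model}
There are universal constants $T$ and $R$ such that, for every large $\Lambda$, there is a smooth mapping $U\colon\IH^m\to\IH^n$ with the following properties:
\begin{enumerate}
\item $|U(x)-\phi(x')|+\delta(U(x))|dU(x)|\le C(\Lambda)\,\omega(\delta(x))$;
\item $\|\tau(U)\|_*\le T$;
\item $U$ is constant on a possibly empty open ball centered at $0$, and for every $x$ outside that ball, $B(x,R)$ contains the set $\Omega$ of a pin.
\end{enumerate}
\end{lem}

\begin{proof}
\step{Step 1. The background mapping.}
Choose $t_0$ with $\omega(t_0)=\diam\phi(\IS^{m-1})/(48\sqrt n)$. Since $\omega(t)/t$ does not increase, $t_0\le1/(24\sqrt n)$. For $l\ge0$, put $t_l=2^{-l}t_0$, and let $r_l$ be the integer power of $2$ with $\omega(t_l)\le r_l<2\omega(t_l)$.

Put $p(x)=(1-\omega(\delta(x)))\phi(x')$ if $\delta(x)\le t_0$. For $\delta(x)>t_0$, let $p(x)$ be one fixed value taken by $p$ on $\{\delta=t_0\}$. Then $p$ maps every unit ball into a hyperbolic ball of radius $C$, which is also a Euclidean ball. Average the Euclidean coordinates of $p$ against a smooth kernel of hyperbolic radius $1$. We obtain a mapping $U_0$ at bounded distance from $p$, with bounded first and second covariant derivatives. It is constant at distance more than $1$ from $\{\delta\le t_0\}$.

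\step{Step 2. Classes of boundary points.}
Let $\zeta\in\IS^{m-1}$. Let $Q$ be the half-open dyadic cube of side $r_l$ in $\IR^n$ that contains $\phi(\zeta)$. Consider the open spherical $t_l$-neighborhood of
$$\{\eta:\dist(\phi(\eta),Q)<25\sqrt n\,r_l\},$$
and let $V=V_l(\zeta)$ be its component containing $\zeta$. The pair $(Q,V)$ is the \emph{class} of $\zeta$ at level $l$. We use three facts.

(a) Points in different classes at one level are in different classes at all later levels. Also, $|\phi-\phi(\zeta)|\le Cr_l$ on $V_l(\zeta)$. Both facts are clear from the definition.

(b) A cap of radius $2t_l$ meets $V$ for at most $C$ classes $(Q,V)$. Indeed, only boundedly many cubes $Q$ occur. For fixed $Q$, the sets $V$ are disjoint, and each contains a cap of radius $t_l$ near the given cap.

(c) Every $\eta$ lies in the sets $V$ of four classes whose cubes are at mutual distance at least $r_l$. To see this, follow an arc from $\eta$ until $|\phi-\phi(\eta)|$ first reaches $12\sqrt n\,r_l$. This is possible by the choice of $t_0$. Take the classes of points on the arc at which $|\phi-\phi(\eta)|=3i\sqrt n\,r_l$, for $i=1,\dots,4$.

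Fix a maximal $t_l$-separated subset of $\IS^{m-1}$. The points $(1-t_l)\eta$, with $\eta$ in this subset, are the \emph{nodes} of level $l$.

\step{Step 3. The graphs.}
We proceed in stages $j=0,1,\dots$, and stage $j$ treats the levels $l_j<l\le l_{j+1}$, where $l_0=-1$. Stage $0$ starts with no marked points. Stage $j\ge1$ starts with a finite set of \emph{marked} points of $\IS^{m-1}$, which have the following properties.
\begin{itemize}
\item Each marked point $\zeta$ has a \emph{parent} $\hat\zeta$, to which it is joined by an arc in $V_{l_j}(\hat\zeta)$. A parent has eight children, and distinct parents are in distinct classes at level $l_j$.
\item Each $\zeta$ has a wire with value $\phi(\zeta)$. It ends at a vertex $q$ at bounded distance from $(1-t_{l_j})\hat\zeta$.
\item Any two marked points are in different classes at some level.
\end{itemize}
For $l=l_j+1,l_j+2,\dots$, mark one point in every class of level $l$ that has none. By (a), we can choose $l_{j+1}\ge l_j+10$ so that each class of level $l_{j+1}$ contains exactly one marked point.

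To each marked point $\zeta$ we assign a finite connected graph with edges of bounded length. Its vertices are placed in balls of radius $1/100$, and different graphs have different vertices. The graph consists of the following parts.
\begin{enumerate}
\item[(i)] A chain through the nodes nearest to the radius ending at $\zeta$. It runs from the level at which $\zeta$ was marked, or from $l_j$ if $\zeta$ is inherited, to the level $l_{j+1}$.
\item[(ii)] If $\zeta$ is inherited, a chain from $q$ to the start of (i), through nodes of level $l_j$ that follow the arc from $\hat\zeta$ to $\zeta$.
\item[(iii)] For each class $(Q,V)$ of each level $l$ of this stage, we select one of its marked points. Its graph gets a vertex at every node $(1-t_l)\eta$ with $\eta$ within distance $t_l$ of $V$. Two such vertices are joined if the points $\eta$ are within distance $3t_l$.
\item[(iv)] An edge from the end of (i) to a vertex called the \emph{tip}. The ball of the tip is centered on the radius ending at $\zeta$, at distance $1$ beyond level $l_{j+1}$.
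\end{enumerate}
We add some further vertices and edges.
\begin{enumerate}
\item[(v)] For each tip, we place eight vertices $q_\alpha$ in the ball centered one unit further out on the same radius. We \emph{reserve} the segments from the tip to these vertices.
\item[(vi)] At each node of this stage, take the four graphs provided by (c) and (iii), and two new vertices $y_1,y_2$. Join two of the graphs to $y_1$ and the other two to $y_2$. Reserve the segment $[y_1,y_2]$.
\end{enumerate}

Every unit ball contains at most $C$ vertices, counting all stages. For (ii), (iii) and (vi), this follows from (b). For (i), (iv) and (v), note that a point marked during the stage is alone in its class from then on, so (b) applies again. The inherited points number at most $C$ in any cap of radius $t_{l_j}$, by (b) applied to their parents.

Hence Lemma \ref{gen} places the vertices, stage after stage, with a universal $\beta$. Edges and reserved segments without a common vertex are at distance at least $\beta$, after we decrease $\beta$. Those with a common vertex make an angle at least $\beta$. Finally, we shorten by $1/\Lambda$ each of the four edges ending at $y_1$ or $y_2$ in (vi). The graphs are now disjoint.

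\step{Step 4. Wires and pins.}
For a node $(1-t_l)\eta$, put $o=(1-\omega(t_l))\phi(\eta)$. Let $\gamma_i$ be the geodesic joining the values of the two graphs that approach $y_i$, parametrized as in Lemma \ref{geo}. The four values are within $Cr_l$ of $\phi(\eta)$ and at mutual distance at least $r_l$. So they are seen from $o$ at angles at least $c$, and $d_h(\gamma_i(0),o)\le C$. Change $U_0$ in $B(y_i,\beta/2)$ so that it equals $\gamma_i(0)$ on $B(y_i,\beta/4)$. Its derivatives remain bounded.

Fix a large universal $\lambda_*$. For each marked $\zeta$, move $U_0$ toward $\xi=\phi(\zeta)$ by $\sum\psi_{I,\lambda_*}$, where $I$ runs over the edges of its graph. By (a), along an edge near level $l$ the mapping $U_0$ is at bounded distance from $(1-\omega(t_l))\xi$. So \eqref{hyp} holds with $r=Cr_l$.

The supports for different graphs overlap only in the balls $B(y_i,\beta/5)$. On $B(y_i,\beta/4)$ we therefore define the mapping directly, as $\gamma_i(H)$ with
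$$H=\psi_+-\psi_-+\Lambda\chi\big(G(\cdot,z_+)-G(\cdot,z_-)\big).$$
Here $z_\pm$ are the ends of the two shortened edges, and $\psi_\pm$ are the functions $\psi_{I,\lambda_*}$ of these edges. The signs correspond to the two ends of $\gamma_i$. The cutoff $\chi$ equals $1$ on $B(y_i,\beta/10)$ and is supported in $B(y_i,\beta/5)$. Since $d_h(z_+,z_-)\le2/\Lambda$, we have $|\Delta_hH|\le C$ off the edges, \emph{with $C$ independent of $\Lambda$}.

By Lemmas \ref{flow} and \ref{geo} and by \eqref{kato}, properties (1) and (2) hold off the graphs. Each graph, together with its inherited part, is a wire.

We check that $[y_1,y_2]$ gives a pin. Its neighborhood $\Omega$ is at distance at least $c/\Lambda$ from all edges, so the bound on $\Omega$ holds. By symmetry, the contributions to $H(y_i)$ of the two poles cancel, and so do those of the parts of the two edges within distance $\beta$ of $y_i$. Thus $|H(y_i)|\le C$.

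On $B(y_i,c/\Lambda)$, the last term of $H$ has gradient comparable to $\Lambda^m$, with nearly constant direction. The gradients of $\psi_\pm$ are $O(\Lambda^{m-2})$ there. Hence
$$P_i=\{x\in B(y_i,c/(2\Lambda)):|H(x)-H(y_i)|<1\}$$
has volume at least $c\Lambda^{1-2m}$, and $\int_{P_i}|\nabla H|^2\ge c\Lambda$.

\step{Step 5. Removal of the wires of stage $j$.}
We treat the wires $\Gamma$ one at a time. Put $l=l_{j+1}$, and let $\xi$ be the value of $\Gamma$. The tip is the point of $\Gamma$ farthest from $0$, and balls are convex. So in Klein coordinates centered at the tip, with $e_m$ pointing toward $0$, the tip is a lowest point of $\Gamma$. The vectors $q_\alpha$ make angles at most $\pi/8$ with $-e_m$, and at least $\beta$ with each other. Choose $e_1\perp e_m$ at an angle at least $c$ from each plane spanned by two of them.

Apply Lemma \ref{clear}, with $\rho$ so small that the following conditions hold.
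\begin{itemize}
\item The set $\Gamma^{10b\rho}$ misses the other wires and the sets $\Omega$ of all pins.
\item The quantities in Lemma \ref{clear}(4), and $\rho$ itself, are at most $r_{l+10}$.
\item The arcs in Lemma \ref{clear}(1) lie in $V_l(\zeta)$.
\item The seven new values differ from all values used so far.
\end{itemize}

It remains to extend $\Gamma_\alpha$ along $R_\alpha$ to $q_\alpha$. Divide the part $d\ge6b\rho$ of $R_\alpha$ into segments $I$, on each of which $d$ is comparable to a number $d_I$ and the length is comparable to $d_I$. Do this dyadically, and put $\lambda_I=C_1d_I^{-m}$ with a large universal $C_1$. By the choice of $e_1$, the segment $I$ is at distance at least $cd_I$ from the other segments $R_{\alpha'}$. It is also at distance at least $cd_I$ from $\Gamma$. Here and below $c$ and $C$ are universal.

Near $I$, the mapping $U$ of Step 4 is $U_0$ moved toward $\xi$ by the function $\psi$ of the last edge of $\Gamma$. This function satisfies $c/d_I-C\le\psi\le Cd_I^{3-m}$. Hence, with $s$ the second $\xi_\alpha$-coordinate of $U$,
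$$|dU|\le Cd_I^{2-m},\qquad s\ge\log(1/r_l)-Cd_I^{3-m},\qquad|U-\xi_\alpha|\le Cr_le^{-c/d_I}+|\xi-\xi_\alpha|.$$
By Lemma \ref{clear}(1), the last term is at most $r_l\rho^{9m^2}$ for small $\rho$. So \eqref{hyp} holds for $\lambda_I$ with $r=Cr_l$, with a universal constant.

Move the mapping toward $\xi_\alpha$ by $\sum_I\psi_{I,\lambda_I}$. The supports have bounded overlap, and $\sum\lambda_I^{-2}\le C$. We apply Lemma \ref{flow} to this sum together with the function in Lemma \ref{clear}(5). Property (1) persists, and the norm of the tension increases by at most a universal constant, independent of $\Lambda$.

The points $\zeta_\alpha$ are the marked points at the start of stage $j+1$. They have the three properties listed in Step 3. For the last of these, two such points either have different values, or are parents, which already lie in different classes.

\step{Step 6. The limit.}
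Every compact set is affected by only finitely many stages. The wires present at the end of one stage are removed in the next. So the construction yields a smooth mapping $U$ on $\IH^m$.

Each unit ball meets boundedly many edges and reserved segments, and each wire is removed only once. Hence (1) and (2) hold, with $T$ independent of $\Lambda$. There is a pin at every node, and the sets $\Omega$ are never changed after their construction. At distance more than $C$ from $\{\delta\le t_0\}$, the mapping $U=U_0$ is constant. This gives (3).
\end{proof}

\section{Lipschitz continuity of the harmonic extension}\label{s6}

\begin{lem}\label{dist}
There is a universal choice of $\Lambda$ with the following property. Let $U$ be as in Lemma \ref{model}, and let $\mathcal B$ be a large closed ball centered at $0$. If $u$ is harmonic in $\mathcal B$ and $u=U$ on $\partial\mathcal B$, then $d_h(u,U)\le C$ in $\mathcal B$.
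\end{lem}

\begin{proof}
Extend $d=d_h(u,U)$ by zero outside $\mathcal B$. By Theorem \ref{B}, we have $\Delta_hd=\nu-|\tau(U)|$ on $\IH^m$ for a measure $\nu\ge0$, and $\nu\ge\tanh(d/2)|dU^\perp|^2$ in $\mathcal B$.

Let $M=\max d$. Since $d$ is subharmonic on the ball where $U$ is constant, the maximum is attained at a point $x_0$ outside that ball. Green's formula on the balls $B(x_0,r)$, $r\le R+1$, gives
\begin{equation}\label{green}
\int_{B(x_0,R+1)}(M-d)+\nu(B(x_0,R))\le CT.
\end{equation}

\step{Case 1.} $B(x_0,R)\not\subset\mathcal B$.

Then $d=0$ on a ball of radius $1/2$ contained in $B(x_0,R+1)$. By \eqref{green}, $M\le CT$.

\step{Case 2.} $B(x_0,R)\subset\mathcal B$.

Take a pin in $B(x_0,R)$. On $P_i$, let $\theta$ be the angle at $U$ between $\gamma_i$ and the direction to $u$. Then $|dU^\perp|=|dU|\sin\theta$. By \eqref{green}, there is a subset $P_i'\subset P_i$ which carries at least half of $\int_{P_i}|dU|^2$ and on which
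$$\tanh(d/2)\sin^2\theta\le CT/\Lambda.$$
Since $|dU|\le C(\Lambda)$, the set $P_i'$ has volume at least $c(\Lambda)$.

Choose caps about the four endpoints of $\gamma_1$ and $\gamma_2$. Seen from $o$, let their radii and mutual distances be bounded below by a universal constant. Let $\mathcal C_i$ be the closed convex hull of $B(o,C+1)$ and the two caps belonging to $\gamma_i$, where $C$ is the constant in the definition of a pin.

At a point of $P_i'$, either $d\le1$, or $\sin^2\theta\le CT/\Lambda$. As $T$ does not depend on $\Lambda$, we can fix a universal $\Lambda$ so large that $u(P_i')\subset\mathcal C_i$ in both cases. From now on, constants depending on $\Lambda$ are universal.

The function $w_i=d_h(u,\mathcal C_i)$ is subharmonic. It is at most $M+C$ on $\Omega$, and it vanishes on $P_i'$. The weak Harnack inequality \cite{GT}, applied to $M+C-w_i$, gives
$$w_i\le(1-c)M+C\quad\text{on }\Omega'\qquad(i=1,2).$$
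Every direction at $o$ makes an angle at least $c$ with one of the two pairs of caps. Hence $d_h(y,o)\le\max_id_h(y,\mathcal C_i)+C$ for all $y\in\IH^n$. It follows that $d\le(1-c)M+C$ on $\Omega'$. Inserting this into \eqref{green}, we get $M\le C$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm2}}
Fix $\Lambda$ as in Lemma \ref{dist}. Solve the Dirichlet problem with boundary values $U$ on balls exhausting $\IH^m$. By Lemma \ref{dist} and Theorem \ref{A}, a subsequence of the solutions converges to a harmonic mapping $u$ with $d_h(u,U)\le C$.

Thus $\delta(u)\le C\delta(U)$ and $|u-U|\le C\delta(U)$. Lemma \ref{model}(1) gives $\delta(U)\le C\omega(\delta(x))$, and therefore
\begin{equation}\label{bdry}
|u(x)-\phi(x')|\le C\omega(\delta(x)).
\end{equation}
So $u$ is a harmonic extension of $\phi$.

Fix $x\in\IB^m$, and put $r=c\,\delta(U(x))/\omega(\delta(x))$. If $c$ is small, then $r\le1$, and Lemma \ref{model}(1) gives $|U-U(x)|\le\delta(U(x))/2$ on $B(x,r)$. Hence $U$ maps $B(x,r)$ into a hyperbolic ball of radius $C$, and so does $u$. By Theorem \ref{A}, $|du(x)|\le C/r$. Consequently
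$$\|Du(x)\|\le C\frac{\delta(u(x))|du(x)|}{\delta(x)}\le C\frac{\omega(\delta(x))}{\delta(x)}.$$

If $|x-y|\le\delta(x)/2$, this estimate and the monotonicity of $\omega(t)/t$ give $|u(x)-u(y)|\le C\omega(|x-y|)$. Otherwise $\delta(x)$, $\delta(y)$ and $|x'-y'|$ are all at most $6|x-y|$. The same inequality then follows from \eqref{bdry} and the hypothesis on $\phi$.\qed

\subsection*{Proof of Theorem \ref{thm1}}
Apply Theorem \ref{thm2} with $\omega(t)=Lt$. The estimate extends to the closed ball by continuity.\qed

\section{Examples}\label{s7}

Fix $\xi\in\IS^{n-1}$. For $t>0$, let $X_t\subset\IH^n$ be the closed half-space facing $\xi$ whose boundary meets the ray from $0$ to $\xi$ orthogonally at distance $t$ from $0$. If $u$ is harmonic, then $w_t=d_h(u,X_t)$ is subharmonic, and
\begin{equation}\label{wt}
|w_t-t|\le d_h(u,0).
\end{equation}

The first example is well known.

\begin{examp}\label{ex1}
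The constant mapping $\phi\equiv\xi$ has no harmonic extension.
\end{examp}

\begin{proof}
If $u$ were one, each $w_t$ would vanish near $\IS^{m-1}$, and hence everywhere. For large $t$ this contradicts \eqref{wt}.
\end{proof}

The second example shows that the Euclidean estimate in Theorem \ref{thm1} has no counterpart in the hyperbolic metrics.

\begin{examp}\label{ex2}
Let $\phi$ be smooth and non-constant, and suppose that $\phi=\xi$ on a closed cap of positive radius. Then $\phi$ has a Lipschitz harmonic extension, but $\sup|du|=\infty$ for every harmonic extension $u$ of $\phi$.
\end{examp}

\begin{proof}
The first assertion is Theorem \ref{thm1}. For the second, suppose that $|du|$ is bounded. Let $\Sigma$ be the totally geodesic hyperplane spanned by the rim of the cap, and let $x$ be a point of the open half-space over the cap.

Let $\pi$ be the harmonic measure of this half-space at $x$, restricted to $\Sigma$. Then $\pi(\Sigma)<1$. At distance $r$ from $x$, the density of $\pi$ is $O(e^{-(m-1)r})$, while the area of $\Sigma$ grows like $e^{(m-2)r}$. Since $d_h(u,0)$ grows at most linearly, $\int d_h(u,0)\,d\pi<\infty$.

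The function $w_t$ vanishes near the cap. So the maximum principle and \eqref{wt} give
$$t-d_h(u(x),0)\le w_t(x)\le t\,\pi(\Sigma)+\int d_h(u,0)\,d\pi.$$
This is impossible for large $t$.
\end{proof}

\end{document}
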